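\documentclass{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Mod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\FD}{\mathcal F(\Delta)}

\begin{document}

\title{Quasihereditary algebras with an exact Borel subalgebra, regular or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
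Conde determined which Morita representatives of a quasihereditary algebra contain a regular exact Borel subalgebra. We remove the regularity hypothesis. For split algebras over any field, all exact Borel subalgebras are obtained from an explicit recursion or, equivalently, from homomorphisms out of the basic regular one. Conde's numerical criterion remains valid for homological exact Borel subalgebras, but no criterion of that kind exists in general: the solution set of any polynomial system is the set of conjugacy classes of exact Borel subalgebras of some algebra with five simple modules. We also prove that the basic algebra of a block of category $\mathcal O$ has an exact Borel subalgebra if and only if the Verma modules of the block are multiplicity free. This settles an open problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Verma modules are induced from the simple finite-dimensional modules over a Borel subalgebra, and this induction is exact by the Poincar\'e--Birkhoff--Witt Theorem. Koenig \cite{Koe95} made these two properties into a definition. An \emph{exact Borel subalgebra} of a quasihereditary algebra $(A,\Phi,\unlhd)$ is a directed subalgebra $B$ for which $A\otimes_B-$ is exact and takes the simple $B$-modules to the standard $A$-modules $\Delta_i$. Such a subalgebra need not exist, and its existence is not Morita invariant.

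The general theory concentrates on \emph{regular} exact Borel subalgebras, for which induction is bijective on all the groups $\Ext^m$, $m\geq1$, between simple modules. Over an algebraically closed field, some Morita representative of $A$ contains one, by work of Koenig, K\"ulshammer and Ovsienko \cite{KKO} (see also \cite{BKK}). Conde \cite[Theorems A and B]{Con} found all such representatives. She constructed a unitriangular matrix $V_0$ from the numbers
\begin{equation}\label{eq:data}
[\Delta_i:L_j],\qquad[\nabla_i:L_j],\qquad\dim\Hom_A(\Delta_i,\Delta_j),
\end{equation}
and proved that $A$ has a regular exact Borel subalgebra exactly when $V_0^{-1}d$ has positive entries, where $d=(\dim L_i)_{i\in\Phi}$. Later, basic regular exact Borel subalgebras were shown to be unique up to isomorphism by K\"ulshammer and Miemietz \cite{KM}, and up to conjugation by Rodriguez Rasmussen \cite{RR1}. Without regularity, existence has been decided for particular classes, such as basic monomial algebras \cite{RR2}. This leaves the following questions.
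\begin{description}
\item[(A) The general criterion] \emph{Which Morita representatives of $A$ have an exact Borel subalgebra, and how are all these subalgebras constructed?}
\item[(B) The reach of the numerical criterion] \emph{How far can regularity be weakened without changing Conde's answer?}
\item[(C) The shape of the answer] \emph{Is existence in general decided by the numbers \eqref{eq:data} and $d$, or at least by finitely many linear inequalities in $d$?}
\item[(D) The motivating example] \emph{Does the basic algebra of a block of category $\mathcal O$ have an exact Borel subalgebra?}
\end{description}

We answer these questions for split algebras over an arbitrary field. A \emph{frame} is a basic directed algebra $C$ together with an exact functor $F\colon\Mod C\to\Mod A$ that sends simples to standards and projectives to projectives. Its matrix $V$ records the multiplicities of the indecomposable projective $A$-modules $P_i$ in the images of the indecomposable projective $C$-modules. Write $U_i$ for the kernel of $P_i\twoheadrightarrow\Delta_i$.

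\begin{intro}[Theorem \ref{thm:main}]\label{thm:A}
There is a unique regular frame $(C_0,F_0)$, up to isomorphism, and the following conditions are equivalent:
\begin{enumerate}
\item $A$ has an exact Borel subalgebra;
\item $F_0(\varphi^*G)\cong A$ for some homomorphism $\varphi\colon C_0\to C$ of directed algebras and some projective generator $G$ of $\Mod C$;
\item $V^{-1}d$ has positive entries for the matrix $V$ of some frame.
\end{enumerate}
The exact Borel subalgebras of $A$ are the algebras $\End_C(G)\op$ with $C$ and $G$ as in (2). All frames are obtained by descending through $\Phi$ and forming, at each $i$, the one-point extension by a module $N$ with $FN\cong U_i\oplus Q_i$, where $Q_i$ is a sum of projectives $P_j$ with $j\rhd i$. The $i$th column of $V$ is given by $P_i\oplus Q_i$.
\end{intro}

The proof uses neither bocses nor $A_\infty$-algebras, and it does not rely on the existence and uniqueness theorems quoted above. It yields short proofs of them. The passage from a frame to a smaller one corresponds to the restriction to idempotent subalgebras studied by Conde and K\"ulshammer \cite{CK}. What we add is a description of all the ways to go back up.

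Following \cite{BKK}, an exact Borel subalgebra is \emph{homological} if induction is surjective on $\Ext^1$ and bijective on $\Ext^m$, $m\geq2$, between simples.

\begin{intro}[Theorem \ref{thm:hom}]\label{thm:B}
Every homological exact Borel subalgebra of $A$ is contained in a regular one, and all regular ones are conjugate. They exist if and only if
\[
\dim\Delta_i>\sum_{j\lhd i}\dim\Hom_A(\Delta_j,\Delta_i)\,\dim\nabla_j\qquad\text{for all }i\in\Phi.
\]
\end{intro}

These inequalities are a closed form of Conde's criterion. In Corollary \ref{cor:free} we give a weaker numerical condition which still guarantees an exact Borel subalgebra. The criterion in Theorem \ref{thm:A}, however, is not numerical. One would like to replace it by a numerical one, and the next result shows that this is impossible.

\begin{intro}[Theorems \ref{thm:square} and \ref{thm:univ}]\label{thm:C}
Let $K$ be any field.
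\begin{enumerate}
\item There is a quasihereditary algebra with four simples whose Morita representative with dimension vector $d$ has an exact Borel subalgebra if and only if $d_4>r$, where $1\leq r\leq d_1$ and $r\equiv d_2\pmod{d_1}$. No finite combination of linear inequalities and congruences describes this set of vectors.
\item For every finite system of polynomial equations over $K$, there is a basic quasihereditary algebra with five simples whose conjugacy classes of exact Borel subalgebras are in bijection with the solutions in $K$. The numbers \eqref{eq:data} and $d$ do not determine whether an exact Borel subalgebra exists.
\end{enumerate}
\end{intro}

Finally, we turn to (D). A positive answer was announced in \cite{Koe99}, but the argument was found to be flawed \cite[Introduction]{KKO}, and the question is recorded as open in \cite[Introduction]{CK}. The answer turns out to be negative in most cases.

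\begin{intro}[Theorem \ref{thm:O} and Corollary \ref{cor:O}]\label{thm:D}
The basic algebra of a block of category $\mathcal O$, possibly singular or nonintegral, has an exact Borel subalgebra if and only if all Verma modules in the block are multiplicity free. For the principal block of a simple Lie algebra, this happens exactly in rank at most two.
\end{intro}

Section \ref{sec:prelim} collects background, and Section \ref{sec:frames} introduces frames. Theorems \ref{thm:A} and \ref{thm:B} and the first part of Theorem \ref{thm:C} are proved in Section \ref{sec:all}. Section \ref{sec:basic} deals with basic algebras and contains the remaining proofs.

\subsection{Notation and conventions}
Algebras and modules are finite-dimensional over a field $K$, modules are left modules unless stated otherwise, and functors are $K$-linear. Paths are composed from right to left. Throughout, $(A,\Phi,\unlhd)$ is quasihereditary and \emph{split}: its simple modules satisfy $\End_A(L_i)=K$. Thus $A\cong\bigoplus_iP_i^{d_i}$ with $d_i=\dim L_i$. The Morita representatives of $A$ are the algebras $\End_A(\bigoplus_iP_i^{m_i})\op$ with all $m_i>0$, endowed with the same poset. Restriction along an algebra homomorphism $\varphi$ is denoted by $\varphi^*$.

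\section{Preliminaries}\label{sec:prelim}

\subsection{Quasihereditary algebras}
Let $\Delta_i$ and $\nabla_i$ be the standard and costandard modules, and let $\FD$ be the category of $\Delta$-filtered modules. We use the following facts, for which we refer to \cite{DR}.
\begin{enumerate}
\item[(Q1)] The algebra $A$ has finite global dimension, $\End_A(\Delta_i)=K$, and $U_i$ is filtered by modules $\Delta_j$ with $j\rhd i$. If $\Hom_A(\Delta_i,\Delta_j)\neq0$, then $i\unlhd j$. If $\Ext^m_A(\Delta_i,\Delta_j)\neq0$ with $m\geq1$, then $i\lhd j$.
\item[(Q2)] The space $\Ext_A^m(\Delta_i,\nabla_j)$ is $K$ for $m=0$ and $i=j$, and zero otherwise. A module $X$ lies in $\FD$ if and only if $\Ext^1_A(X,\nabla_j)=0$ for all $j$, and then $(X:\Delta_j)=\dim\Hom_A(X,\nabla_j)$.
\item[(Q3)] A module $X$ in $\FD$ is projective if and only if $\Ext^1_A(X,\Delta_j)=0$ for all $j$.
\end{enumerate}

\subsection{Exact Borel subalgebras}
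\begin{defi}[\cite{Koe95,BKK}]
A subalgebra $B\subseteq A$ is an \emph{exact Borel subalgebra} if it is quasihereditary with respect to $(\Phi,\unlhd)$ with simple standard modules $L_i^B$, the functor $A\otimes_B-$ is exact, and $A\otimes_BL_i^B\cong\Delta_i$ for all $i$.

An exact functor $F$ between module categories is \emph{regular} if the maps $\Ext^m(S,S')\to\Ext^m(FS,FS')$ are bijective for all simples $S,S'$ and all $m\geq1$. It is \emph{homological} if they are surjective for $m=1$ and bijective for $m\geq2$. We call $B$ regular or homological if $A\otimes_B-$ is.
\end{defi}

An exact functor which kills no simple module is faithful. In particular, $\End_B(L_i^B)$ embeds in $\End_A(\Delta_i)=K$, so exact Borel subalgebras of $A$ are split.

\begin{lem}\label{lem:five}
Let $F$ be homological. For all modules $M$ and $M'$, the map $\Ext^m(M,M')\to\Ext^m(FM,FM')$ is surjective for $m=1$ and bijective for $m\geq2$. Every module filtered by images of simples is isomorphic to some $FM$.
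\end{lem}
\begin{proof}
The first claim follows from the long exact sequences and the Four and Five Lemmas, by induction on the lengths of $M$ and $M'$. The second follows from the surjectivity for $m=1$, by induction on the length of the filtration.
\end{proof}

\section{How frames relate to exact Borel subalgebras}\label{sec:frames}

\subsection{Frames}
Let $\Gamma\subseteq\Phi$ be a \emph{coideal}, that is, a subset closed under passing to larger elements. A \emph{directed algebra on $\Gamma$} is an algebra $C$ with nonzero orthogonal idempotents $\varepsilon_j$, $j\in\Gamma$, of sum $1$, such that $\varepsilon_jC\varepsilon_j=K\varepsilon_j$, and $\varepsilon_lC\varepsilon_j=0$ unless $j\unlhd l$. These are the basic split quasihereditary algebras with simple standard modules. We denote the simples by $S_j$. Homomorphisms of directed algebras are required to preserve each $\varepsilon_j$, so that $\varphi^*S_j=S_j$.

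\begin{defi}
A \emph{frame on $\Gamma$} is a pair $(C,F)$, where $C$ is a directed algebra on $\Gamma$ and $F\colon\Mod C\to\Mod A$ is an exact functor such that $FC$ is projective and $FS_j\cong\Delta_j$ for all $j\in\Gamma$. Its \emph{matrix} $V=(v_{lj})$ is defined by $F(C\varepsilon_j)\cong\bigoplus_lP_l^{v_{lj}}$. An isomorphism of frames consists of an isomorphism of directed algebras and a natural isomorphism of the functors. A frame is regular or homological if $F$ is. When $\Gamma$ is not mentioned, $\Gamma=\Phi$.
\end{defi}

We have $(FM:\Delta_j)=[M:S_j]$, and $F(C\varepsilon_j)$ maps onto $\Delta_j$. Hence $v_{jj}=1$, and $v_{lj}=0$ unless $j\unlhd l$. In particular, $V$ is invertible over $\mathbb Z$. The frames of $A$ and of its Morita representatives correspond to each other and have the same matrices.

\begin{prop}\label{prop:dict}
Let $(C,F)$ be a frame and let $G=\bigoplus_j(C\varepsilon_j)^{k_j}$ with all $k_j>0$. Then $FG\cong A$ if and only if $Vk=d$. In this case, $F$ embeds $B=\End_C(G)\op$ in $A$ as an exact Borel subalgebra with $\dim L_j^B=k_j$. The conjugacy class of $B$ depends only on the isomorphism class of the frame, and $B$ is regular or homological exactly when the frame is. Every exact Borel subalgebra arises in this way.
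\end{prop}
\begin{proof}
The first claim is the Krull--Schmidt Theorem. Fix an isomorphism $FG\cong A$. As $F$ is faithful, it embeds $B$ in $\End_A(FG)\op\cong A$, and another choice of isomorphism changes the embedding by an inner automorphism. The vector $k=V^{-1}d$, and hence $G$, is determined by the frame. The natural map $FG\otimes_BX\to F(G\otimes_BX)$ is invertible, because both sides are right exact in $X$ and agree for $X=B$. So $A\otimes_B-$ is isomorphic to the composite of $F$ with the equivalence $G\otimes_B-$. This gives the stated properties of $B$.

Conversely, let $B$ be an exact Borel subalgebra. Choose a directed algebra $C$ on $\Phi$ and an equivalence $\Psi\colon\Mod C\to\Mod B$ respecting the labels. Then $F=A\otimes_B\Psi(-)$ defines a frame, and $G=\Psi^{-1}(B)$ gives back $B$.
\end{proof}

\subsection{Adding a vertex}\label{subsec:add}
Let $i$ be minimal in the coideal $\Gamma$, and put $\Gamma'=\Gamma\setminus\{i\}$. A directed algebra on $\Gamma$ is a one-point extension
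\[
C=K\varepsilon_i\oplus N\oplus C'.
\]
Here $C'$ is directed on $\Gamma'$, and $N=\Rad(C\varepsilon_i)$ is an arbitrary $C'$-module with composition factors among the $S_j$, $j\rhd i$. We identify $C'$-modules with the $C$-modules killed by $\varepsilon_i$. Projective $C'$-modules are projective over $C$, so this identification preserves extension groups. In particular, a frame on $\Gamma$ restricts to a frame on $\Gamma'$. Let $\sigma$ denote the exact sequence $0\to N\to C\varepsilon_i\to S_i\to0$.

\begin{lem}\label{lem:step}
Let $(C',F')$ be a frame on $\Gamma'$, let $N$ and $C$ be as above, and let $\xi\in\Ext^1_A(\Delta_i,F'N)$. Up to isomorphism, there is a unique exact functor $F\colon\Mod C\to\Mod A$ extending $F'$ with $FS_i=\Delta_i$ and $F\sigma=\xi$. The pair $(C,F)$ is a frame if and only if the middle term $E$ of $\xi$ is projective. There is a class $\xi$ with $E\cong P_i\oplus Q$, for a given projective $Q$, if and only if $F'N\cong U_i\oplus Q$.
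\end{lem}
\begin{proof}
Write $F'=T'\otimes_{C'}-$, where $T'=F'C'$ is projective as a right $C'$-module. A right exact extension of $F'$ is given by an $A$-$C$-bimodule $T=E\oplus T'$ with $E=T\varepsilon_i$. Such a bimodule is the same as an $A$-module $E$ with an $A$-linear map $\mu\colon T'\otimes_{C'}N\to E$. Tensoring $\sigma$ with $T$ shows that $T\otimes_CS_i=\operatorname{Coker}\mu$ and $\Tor_1^C(T,S_i)=\operatorname{Ker}\mu$. For $j\in\Gamma'$, we have $\Tor^C_1(T,S_j)=\Tor_1^{C'}(T',S_j)=0$. So $T\otimes_C-$ is exact if and only if $\mu$ is injective. This proves the first claim, and the second holds because $FC=E\oplus T'$.

An epimorphism from a projective onto $\Delta_i$ is the direct sum of the projective cover of $\Delta_i$ and a map $Q\to0$. This gives the last claim.
\end{proof}

\section{All exact Borel subalgebras, and the regular ones among them}\label{sec:all}

\subsection{Constructing the regular frame}
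Keep the notation of \S\ref{subsec:add}. The next proposition singles out a universal choice of $N$ and $\xi$.

\begin{prop}\label{prop:reg}
Every regular frame $(C',F')$ on $\Gamma'$ extends to a regular frame on $\Gamma$, given by a pair $(N,\xi)$ for which
\begin{equation}\label{eq:univ}
\Hom_{C'}(N,M)\longrightarrow\Ext^1_A(\Delta_i,F'M),\qquad g\longmapsto F'(g)\,\xi,
\end{equation}
is surjective for every $C'$-module $M$.
\end{prop}
\begin{proof}
Let $T'=F'C'$ and let $P_\bullet$ be a finite projective resolution of $\Delta_i$. Then $\Hom_A(P_\bullet,T')$ is a complex of projective right $C'$-modules. Its $C'$-dual is a complex $X_\bullet$ of projective left $C'$-modules, in degrees $\geq0$, and $\Hom_{C'}(X_\bullet,M)\cong\Hom_A(P_\bullet,F'M)$ naturally in $M$. Discard a contractible summand, so that the differentials of $X_\bullet$ are radical maps. We obtain isomorphisms
\[
H^m\Hom_{C'}(X_\bullet,M)\cong\Ext^m_A(\Delta_i,F'M),
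\]
natural in $M$ and compatible with connecting maps. In particular, $\Hom_{C'}(X_m,S_j)\cong\Ext_A^m(\Delta_i,\Delta_j)$. Set
\[
N=\operatorname{Coker}(X_2\to X_1).
\]
By (Q1), the composition factors of $N$ are of the form $S_j$ with $j\rhd i$.

Let $I$ be an injective $C'$-module. By Lemma \ref{lem:five}, $\Ext^m_A(\Delta_j,F'I)=0$ for $j\in\Gamma'$ and $m\geq1$. Since $U_i$ is filtered by such $\Delta_j$, we get, for $m\geq2$,
\[
\Hom_{C'}(H_m(X_\bullet),I)\cong\Ext^m_A(\Delta_i,F'I)\cong\Ext_A^{m-1}(U_i,F'I)=0.
\]
Thus $\cdots\to X_2\to X_1$ is a minimal projective resolution of $N$. The inclusion of $\Hom_{C'}(X_{\geq1},M)$ in $\Hom_{C'}(X_\bullet,M)$ therefore induces maps
\[
\theta^m_M\colon\Ext^m_{C'}(N,M)\longrightarrow\Ext_A^{m+1}(\Delta_i,F'M),\qquad m\geq0.
\]
They are bijective for $m\geq1$ and surjective for $m=0$. By minimality, $\theta_M^0$ is bijective when $M$ is simple.

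Put $\xi=\theta^0_N(1_N)$. By naturality, $\theta^0_M$ is the map \eqref{eq:univ}. Both $\theta^\bullet$ and the Yoneda product $\eta\mapsto F'(\eta)\xi$ commute with connecting maps up to sign. Dimension shifting in $M$ then gives
\begin{equation}\label{eq:theta}
\theta^m_M(\eta)=\pm F'(\eta)\,\xi\qquad\text{for all }m\geq0.
\end{equation}

We claim that the middle term $E\in\FD$ of $\xi$ is projective. If $j\notin\Gamma'$, no element of $\Gamma$ is strictly below $j$, so $\Ext^1_A(E,\Delta_j)=0$ by (Q1). If $j\in\Gamma'$, consider the exact sequence
\[
\Hom_A(F'N,\Delta_j)\xrightarrow{\partial^0}\Ext^1_A(\Delta_i,\Delta_j)\to\Ext^1_A(E,\Delta_j)\to\Ext^1_A(F'N,\Delta_j)\xrightarrow{\partial^1}\Ext^2_A(\Delta_i,\Delta_j).
\]
By \eqref{eq:theta}, $\partial^m\circ F'=\pm\theta^m_{S_j}$. Hence $\partial^0$ is surjective. Moreover, $\partial^1$ is injective, because $\theta^1_{S_j}$ is injective and $F'$ maps $\Ext^1_{C'}(N,S_j)$ onto $\Ext^1_A(F'N,\Delta_j)$ by Lemma \ref{lem:five}. So $\Ext_A^1(E,\Delta_j)=0$, and the claim follows from (Q3).

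Lemma \ref{lem:step} now provides a frame $(C,F)$. For $j\in\Gamma'$ and $m\geq0$, multiplication by $\sigma$ identifies $\Ext^m_{C'}(N,S_j)$ with $\Ext_C^{m+1}(S_i,S_j)$. Since $F(\eta\sigma)=F'(\eta)\xi$, the functor $F$ acts on this space as the bijection $\pm\theta^m_{S_j}$. For $l\in\Gamma$ and $m\geq1$, both $\Ext_C^m(S_l,S_i)$ and $\Ext_A^m(\Delta_l,\Delta_i)$ vanish. The remaining pairs of simples are covered by the regularity of $F'$. Thus $F$ is regular.
\end{proof}

Fix a maximal chain of coideals from $\emptyset$ to $\Phi$. Starting from the zero algebra and applying Proposition \ref{prop:reg} at each step, we obtain a regular frame. Denote it by $(C_0,F_0)$ and its matrix by $V_0$.

\subsection{Determining all exact Borel subalgebras}

\begin{thm}\label{thm:main}
The following assertions hold.
\begin{enumerate}
\item The algebra $A$ has an exact Borel subalgebra if and only if $V^{-1}d$ has positive entries for the matrix $V$ of some frame.
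\item Up to isomorphism, the frames are exactly the results of the following recursion along the fixed chain of coideals. Given a frame $(C',F')$ and the next vertex $i$, choose a sum $Q_i$ of projectives $P_j$ with $j\rhd i$, a $C'$-module $N$, and an isomorphism $F'N\cong U_i\oplus Q_i$. Then apply Lemma \ref{lem:step} to $0\to U_i\oplus Q_i\to P_i\oplus Q_i\to\Delta_i\to0$. The $i$th column of the resulting matrix lists the multiplicities in $P_i\oplus Q_i$.
\item Up to isomorphism, the frames are exactly the pairs $(C,F_0\varphi^*)$, where $\varphi\colon C_0\to C$ is a homomorphism of directed algebras and $F_0(\varphi^*C)$ is projective. Consequently, the exact Borel subalgebras of $A$ are the algebras $\End_C(G)\op$, where $G$ is a projective generator of $\Mod C$ with $F_0(\varphi^*G)\cong A$ for some $\varphi$.
\item If the frame $(C,F_0\varphi^*)$ is homological, then $\varphi^*C$ is a projective $C_0$-module. If it is regular, then $\varphi$ is an isomorphism.
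\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{prop:dict}, as $V^{-1}d$ is an integer vector. Part (2) follows from Lemma \ref{lem:step}. Note here that, if $F'N\cong U_i\oplus Q_i$, then $N$ has only composition factors $S_j$ with $j\rhd i$ exactly when $Q_i$ has only summands $P_j$ with $j\rhd i$.

The pairs described in (3) are clearly frames. Conversely, let $(C,F)$ be a frame. We construct $\varphi$ by induction along the chain, writing $C$ and $C_0$ for the algebras at the current stage. Suppose that we have $\varphi'\colon C_0'\to C'$ and an identification $F'=F_0'\varphi'^*$. Let $(N,\xi)$ and $(N_0,\xi_0)$ be the data which extend the two frames to the next vertex $i$. By \eqref{eq:univ}, there is a map $g\colon N_0\to\varphi'^*N$ with $\xi=F_0'(g)\xi_0$. Then
\[
\varphi=(1,g,\varphi')\colon K\varepsilon_i\oplus N_0\oplus C_0'\longrightarrow K\varepsilon_i\oplus N\oplus C'
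\]
is a homomorphism of directed algebras. Its restriction to $C_0\varepsilon_i$ exhibits $\varphi^*\sigma$ as the pushout of the corresponding sequence $\sigma_0$ along $g$. So $F_0\varphi^*\sigma=F'_0(g)\xi_0=\xi$, and $F\cong F_0\varphi^*$ by the uniqueness in Lemma \ref{lem:step}. The last assertion in (3) follows from Proposition \ref{prop:dict}, since $C$ is a summand of $G$.

For (4), suppose that $F_0\varphi^*$ is homological. As $F_0$ is regular, $\varphi^*$ is homological. By Lemma \ref{lem:five}, $\Ext^1_{C_0}(\varphi^*C,S_j)$ is a quotient of $\Ext^1_C(C,S_j)=0$. Hence $\varphi^*C$ is projective. If the frame is regular, then $\varphi^*$ is also injective on $\Ext^1$ between simples. Dually, $\varphi$ is surjective on $\Rad/\Rad^2$, and hence surjective. So $\varphi\colon C_0\to\varphi^*C$ is a split epimorphism with kernel in the radical. It is therefore bijective.
\end{proof}

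\subsection{Numerical criteria}
Let $D^\Delta=([\Delta_i:L_j])$ and $D^\nabla=([\nabla_i:L_j])$. Let $H=(h_{ij})$, where $h_{ij}=\dim\Hom_A(\Delta_j,\Delta_i)$ for $j\lhd i$ and $h_{ij}=0$ otherwise.

\begin{thm}\label{thm:hom}
We have
\begin{equation}\label{eq:V0}
V_0^{-1}=D^\Delta-HD^\nabla.
\end{equation}
Every homological exact Borel subalgebra of $A$ is contained in a regular one, and any two regular ones are conjugate. The following conditions are equivalent:
\begin{enumerate}
\item $A$ has a homological exact Borel subalgebra;
\item $A$ has a regular exact Borel subalgebra;
\item $\dim\Delta_i>\sum_{j\lhd i}h_{ij}\dim\nabla_j$ for all $i\in\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\chi$ be the Euler form of $A$, and put $y_{li}=\chi(\Delta_i,L_l)$ and $Y=(y_{li})$. By (Q2), $D^\nabla Y$ is the identity, and hence so is $YD^\nabla$. In the Grothendieck group of $C_0$, we have $[S_i]=\sum_jz_{ji}[C_0\varepsilon_j]$, where, by regularity,
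\[
z_{ji}=\sum_{m\geq0}(-1)^m\dim\Ext^m_{C_0}(S_i,S_j)=\chi(\Delta_i,\Delta_j)-h_{ji}=(D^\Delta Y-H)_{ji}.
\]
Applying $F_0$ and then $\chi(-,L_l)$ gives $Y=V_0(D^\Delta Y-H)$. Multiplying on the right by $D^\nabla$ proves \eqref{eq:V0}.

By Theorem \ref{thm:main}(3) and (4), the regular frame is unique. So Proposition \ref{prop:dict} shows that regular exact Borel subalgebras are conjugate, and that they exist exactly when $V_0^{-1}d$ has positive entries. By \eqref{eq:V0}, this is condition (3).

Let $B=\End_C(G)\op$ be homological, with $F_0(\varphi^*G)\cong A$. By Theorem \ref{thm:main}(4), $\varphi^*G$ is projective. It maps onto every $S_j$, so it is a generator. Hence $\End_{C_0}(\varphi^*G)\op$ is a regular exact Borel subalgebra of $A$ containing $B$. This proves that (1) implies (2), and the converse is trivial.
\end{proof}

\begin{rem}
Formula \eqref{eq:V0} is the matrix form of the recursion in \cite[\S4.1]{Con}, so $V_0$ is Conde's matrix. For algebraically closed $K$, the equivalence of (2) and (3) is thus \cite[Theorem B]{Con}, and the conjugacy statement for basic subalgebras is due to Rodriguez Rasmussen \cite{RR1}.
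\end{rem}

Nonregular subalgebras exist under a weaker numerical condition.

\begin{cor}\label{cor:free}
For each minimal $i\in\Phi$, replace the $i$th column of $V_0$ by any column of nonnegative integers which has entry $1$ at $i$ and is supported on $\{j\mid j\unrhd i\}$. The resulting matrix $V$ is the matrix of a frame, so $A$ has an exact Borel subalgebra if $V^{-1}d$ has positive entries. In particular, $A$ has one whenever $\Phi$ contains no chain of four elements.
\end{cor}
\begin{proof}
Let $\Gamma$ be the coideal of nonminimal elements. The restriction of $(C_0,F_0)$ to $\Gamma$ is regular. By Lemma \ref{lem:five}, its essential image contains $U_i\oplus Q_i$ for every minimal $i$ and every sum $Q_i$ of projectives $P_j$ with $j\rhd i$. Now add the minimal vertices one at a time, using Lemma \ref{lem:step}.

Suppose that there is no chain of four elements, and let $j\in\Gamma$ and $j\lhd i$. Then no $l$ satisfies $j\lhd l\lhd i$. As in \cite[\S4.1]{Con}, every map $P_j\to\Delta_i$ lands in $\Rad\Delta_i$ and therefore kills $U_j$. So $[\Delta_i:L_j]=h_{ij}$. By \eqref{eq:V0}, the columns of $V_0^{-1}$ indexed by $\Gamma$ are those of the identity, and so are those of $V_0$. We may therefore take $V$ to be the identity.
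\end{proof}

In the next example the condition of Corollary \ref{cor:free} is also necessary. The example shows, too, that chains of four elements cannot be allowed.

\begin{thm}\label{thm:square}
Let $A$ be the algebra of the square $1\to2\to3$, $1\to4\to3$, with the commutativity relation and the order $1<2<3<4$. For a vector $d$ of positive integers, let $r$ be defined by $1\leq r\leq d_1$ and $r\equiv d_2\pmod{d_1}$. The Morita representative with dimension vector $d$ has
\begin{enumerate}
\item a regular exact Borel subalgebra if and only if $d_4>d_2$;
\item an exact Borel subalgebra if and only if $d_4>r$.
\end{enumerate}
The set of vectors in (2) is not a finite Boolean combination of sets given by linear inequalities and by linear congruences with fixed moduli.
\end{thm}
\begin{proof}
We have $\Delta_i=L_i$ for $i\leq3$, and $\Delta_4=P_4$ has composition factors $L_4,L_3$. Further, $U_2=\Delta_3$, $U_3=U_4=0$, and $U_1$ is an extension of $\Delta_2$ by $\Delta_4$. So $A$ is quasihereditary. The only nonzero entry of $H$ is $h_{43}=1$, and $\nabla_3$ has composition factors $L_3,L_2$. By \eqref{eq:V0}, $V_0$ differs from the identity only in the entry $v_{42}=1$. This proves (1).

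Write $d_2=ad_1+r$. By Corollary \ref{cor:free}, we may change the entry $v_{21}$ of $V_0$ to $a$. For the resulting matrix, $V^{-1}d=(d_1,r,d_3,d_4-r)$. So the condition in (2) is sufficient.

For necessity, we first show that every frame $(C,F)$ has $v_{42}\geq1$. Otherwise $F(C\varepsilon_2)$ is a sum of copies of $P_2$ and $P_3$. It then has no factor $\Delta_4$, so $\varepsilon_4C\varepsilon_2=0$. The submodules $M'=C\varepsilon_2M$ and $M''=\varepsilon_4M$ of $M=C\varepsilon_1$ therefore intersect trivially, and so do $FM'$ and $FM''$. The simple $L_2$ occurs in no standard module except $\Delta_2$, and $L_4$ occurs in none except $\Delta_4$. Hence $F(M/M')$ has no factor $L_2$ and $F(M/M'')$ has no factor $L_4$. With $e_j$ the trivial paths, this gives
\[
Ae_2FM\cap Ae_4FM\subseteq FM'\cap FM''=0.
\]
But $P_1$ is a summand of $FM$, and its socle lies in both $Ae_2P_1$ and $Ae_4P_1$. This is a contradiction.

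Now suppose that $d=Vk$ with $k$ positive. Then $k_1=d_1$ and $k_2=d_2-v_{21}d_1$, so $k_2\geq r$. Therefore $d_4\geq v_{42}k_2+k_4>r$.

Finally, $d=(a,b,1,2)$ satisfies (2) exactly when $a$ divides $b-1$. In a finite Boolean combination of the stated kind, the sets of admissible $b$ would have a common eventual period for all $a$. Here they do not.
\end{proof}

\section{Basic quasihereditary algebras with an exact Borel subalgebra}\label{sec:basic}

From now on $A$ is basic, with a complete set of primitive orthogonal idempotents $e_i$. Put
\[
J_j=\sum_{l\ntrianglelefteq j}e_jAe_lA,\qquad\Delta_j\op=e_jA/J_j\cong\Hom_K(\nabla_j,K).
\]
If $A$ has an exact Borel subalgebra, the equation $Vk=(1,\dots,1)$ forces $V$ to be the identity. In that case every Morita representative of $A$ has an exact Borel subalgebra too.

The following lemma is a form of \cite[Theorem A]{Koe95}. We include a proof valid over any field.

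\begin{lem}\label{lem:basic}
Every exact Borel subalgebra of $A$ is basic and is conjugate to one containing all the $e_i$. A subalgebra $B$ containing the $e_i$ is an exact Borel subalgebra if and only if $e_jA=e_jB\oplus J_j$ for all $j$.
\end{lem}
\begin{proof}
The equation $Vk=(1,\dots,1)$ gives $k_j=1$ for all $j$. So an exact Borel subalgebra is basic, and a complete set of its primitive orthogonal idempotents is also one for $A$. Any two such sets are conjugate.

Let $B$ be a basic subalgebra containing the $e_i$, with corresponding simples $S_i$. If $A$ is projective as a right $B$-module, then
\begin{equation}\label{eq:tor}
\Tor_m^B(\Delta_j\op,S_i)\cong\Tor^A_m(\Delta_j\op,A\otimes_BS_i)\cong\Hom_K(\Ext_A^m(A\otimes_BS_i,\nabla_j),K).
\end{equation}
Suppose that $B$ is an exact Borel subalgebra. The standard module $A\otimes_BS_i$ is a quotient of $Ae_i$, so it is $\Delta_i$. By \eqref{eq:tor} and (Q2), $\Delta_j\op\cong e_jB$ as right $B$-modules. Since $\Delta_j\op e_j$ is spanned by the class of $e_j$, the projection $e_jB\to\Delta_j\op$ is bijective.

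Conversely, suppose that all these projections are bijective. Then $\dim e_jBe_i=[\nabla_j:L_i]$, so $B$ is directed. The right module $A$ is filtered by the projective $B$-modules $\Delta_j\op$, so it is projective over $B$. By \eqref{eq:tor} and (Q2), $A\otimes_BS_i$ has a $\Delta$-filtration whose only factor is $\Delta_i$.
\end{proof}

\subsection{Every system of equations occurs}
By introducing new variables for monomials, any finite polynomial system can be replaced by one of degree at most two without changing its solution set, up to bijection. It therefore suffices to treat quadratic systems.

\begin{thm}\label{thm:univ}
Let $f_1,\dots,f_n\in K[s_1,\dots,s_m]$ have degree at most two. There is a basic quasihereditary algebra with five simples, of dimension $8m+4n+9$, whose conjugacy classes of exact Borel subalgebras are in bijection with the common zeros of the $f_l$ in $K^m$. The numbers \eqref{eq:data} for this algebra depend only on $m$ and $n$.
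\end{thm}
\begin{proof}
Let $R$ and $R'$ be copies of $K^m$, and put $\widehat R=Kx\oplus R$, $\widehat R'=Ky\oplus R'$ and $\Omega=K^{n+m}$. Choose polynomials $g_l(t,s)$, affine in each of $t$ and $s$, with $g_l(s,s)=f_l(s)$. There is a bilinear map $\beta\colon\widehat R'\times\widehat R\to\Omega$ with
\[
\beta(y+t,x+s)=(g_1(t,s),\dots,g_n(t,s),\,t-s).
\]
With rows and columns labelled by $1,4,2,5,3$, in this order, set
\[
A=\begin{pmatrix}
K&0&0&0&0\\
K&K&0&0&0\\
\widehat R&R&K&0&0\\
\Omega&\Omega&R'&K&0\\
\Omega&\Omega&\widehat R'&K&K
\end{pmatrix}.
\]
Entries are multiplied using scalar multiplication and $\beta$. This is associative: $A$ is a subalgebra of the algebra obtained from
\[
\begin{pmatrix}K&0&0\\ \widehat R&K&0\\ \Omega&\widehat R'&K\end{pmatrix}
\]
by doubling the first and the last vertex.

Use the order $1<2<3<4<5$. Then $\Delta_i=L_i$ for $i\leq3$. The module $\Delta_4$ has top $L_4$ and radical $L_2^m$, and $\Delta_5=P_5$ has top $L_5$ and radical $L_3$. Reading off the columns, $P_3=\Delta_3$, and the other projectives have the following filtration factors, from top to bottom:
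\[
P_1\colon\ \Delta_1,\Delta_2,\Delta_4,\Delta_5^{n+m};\qquad
P_2\colon\ \Delta_2,\Delta_3,\Delta_5^m;\qquad
P_4\colon\ \Delta_4,\Delta_5^{n+m}.
\]
So $A$ is quasihereditary. These descriptions, together with the identity $[\nabla_j:L_i]=(P_i:\Delta_j)$, show that the numbers \eqref{eq:data} do not depend on $\beta$.

We have $J_1=J_4=J_5=0$. Further, $J_2$ is the sum of $e_2Ae_4$ and $R\subseteq e_2Ae_1$, while $J_3$ is the sum of $e_3A(e_1+e_4+e_5)$ and $R'\subseteq e_3Ae_2$. By Lemma \ref{lem:basic}, the exact Borel subalgebras containing the $e_i$ are those subspaces
\[
B_{s,t}=Ke_1\oplus e_4A\oplus e_5A\oplus\big(Ke_2\oplus K(x+s)\big)\oplus\big(Ke_3\oplus K(y+t)\big)
\]
that are closed under multiplication. Here $x+s\in e_2Ae_1$ and $y+t\in e_3Ae_2$, with $s\in R$ and $t\in R'$. The only condition is $(y+t)(x+s)=0$. It says that $t=s$ and that $s$ is a common zero of the $f_l$.

It remains to see that distinct zeros give nonconjugate subalgebras. Suppose that $uBu^{-1}=B'$ for two of these subalgebras. The idempotents $ue_iu^{-1}$ are simultaneously conjugate in $B'$ to the $e_i$. The labels are preserved, since distinct $e_i$ are not conjugate in $A$. We may thus assume that $u$ commutes with every $e_i$. Then $u\in\bigoplus_ie_iAe_i=\bigoplus_iKe_i\subseteq B$, and $B'=B$.
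\end{proof}

\begin{rem}
The equations $0=0$ and $1=0$ give two basic algebras with the same numbers \eqref{eq:data}, only one of which has an exact Borel subalgebra. This completes the proof of Theorem \ref{thm:C}. Boolean satisfiability can be encoded by quadratic equations, so deciding existence is NP-hard over every field. The equation $s^2+1=0$ gives a real algebra which acquires an exact Borel subalgebra only after complexification.
\end{rem}

\subsection{Graded algebras}
For a large class of graded algebras, existence is nevertheless a matter of linear algebra. Suppose that $A=\bigoplus_{m\geq0}A_m$ with $A_0=\bigoplus_iKe_i$. Let $A^+$ be the subalgebra generated by $A_0$ and the spaces $e_lA_1e_i$ with $i\lhd l$.

\begin{prop}\label{prop:graded}
Assume that each $U_i\subseteq Ae_i$ is generated in degree one. Then $\dim A^+\geq\sum_j\dim\nabla_j$, and the following conditions are equivalent:
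\begin{enumerate}
\item $A$ has an exact Borel subalgebra;
\item $\dim A^+=\sum_j\dim\nabla_j$;
\item $A^+$ is an exact Borel subalgebra of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
The top of $U_i$ involves only simples $L_l$ with $l\rhd i$. So the assumption gives $U_i=\sum_{l\rhd i}Ae_lA_1e_i$. We show that $e_jAe_i\subseteq e_jA^++J_j$ by downward induction on $i$. This is clear unless $i\lhd j$. In that case $e_jAe_i\subseteq U_i$, so
\[
e_jAe_i=\sum_{l\rhd i}(e_jAe_l)(e_lA_1e_i).
\]
The induction hypothesis applies to the first factors, and $J_j$ is a right ideal, so the claim follows. Thus $e_jA^+\to\Delta_j\op$ is surjective. This proves the inequality and, by Lemma \ref{lem:basic}, that (2) implies (3). Clearly (3) implies (1).

Let $B$ be an exact Borel subalgebra containing the $e_i$. The lowest nonzero homogeneous components of the elements of $B$ span a subalgebra $\operatorname{gr}B$, of dimension $\dim B=\sum_j\dim\nabla_j$. Let $i\lhd l$ and $\alpha\in e_lA_1e_i$. By Lemma \ref{lem:basic}, $\alpha=b+u$ with $b\in B$ and $u\in J_le_i$. The element $u$ is a sum of products passing through vertices other than $i$ and $l$, so $u\in A_{\geq2}$. Hence $\alpha\in\operatorname{gr}B$. It follows that $A^+\subseteq\operatorname{gr}B$, and (2) holds.
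\end{proof}

\subsection{An application}
Let $K=\mathbb C$, and let $A$ be the basic algebra of a block of category $\mathcal O$ for a semisimple Lie algebra. Let $W$ be the integral Weyl group, and let $W_\lambda$ be the stabiliser of the dominant weight $\lambda$ of the block. We identify $\Phi=W/W_\lambda$ with the set of minimal coset representatives, with length function $\ell$ and Bruhat order $\leq$. Then $x\unlhd y$ means $y\leq x$. Refining $\unlhd$ does not change the $J_j$, so, by Lemma \ref{lem:basic}, the result below holds for any refinement as well.

Let $X$ be a partial flag variety associated with $(W,W_\lambda)$, with Schubert varieties $X_x$ of dimension $\ell(x)$. Put $Z=H^*(X)$ and $M_x=IH^*(X_x)$. The $Z$-module $M_x$ lives in degrees $0,\dots,2\ell(x)$, and its degree zero part is spanned by the image $1$ of the unit of $Z$. Let $P_{y,x}(q)$ be the local intersection cohomology Poincar\'e polynomial of $X_x$ along the cell $y$. It has constant term $1$ for $y\leq x$ and is zero otherwise. We use the following known results.
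\begin{enumerate}
\item[(O1)] (\cite{Soe}, \cite[\S3]{BGS}) One has $e_yAe_x=\Hom_Z(M_x,M_y)$. Assign degree $m$ to the maps which raise cohomological degree by $m+\ell(y)-\ell(x)$. This is a nonnegative grading with $A_0=\bigoplus_x\mathbb Ce_x$. There is a graded anti-automorphism of $A$ fixing each $e_x$.
\item[(O2)] (\cite[\S3.11]{BGS}) The standard modules are the Verma modules. The graded multiplicity of $L_x$ in $\Delta_y$ is $p_{y,x}=v^{\ell(x)-\ell(y)}P_{y,x}(v^{-2})$. By graded reciprocity, $e_yAe_x$ has graded dimension $\sum_zp_{z,x}p_{z,y}$.
\item[(O3)] (\cite[Corollary 3.8]{ADL}) The standard modules have linear projective resolutions. In particular, each $U_x$ is generated in degree one.
\item[(O4)] (\cite[Chapters 4 and 5]{Hum}) For $y\leq x$, the space $\Hom_A(\Delta_x,\Delta_y)$ is one-dimensional, and its nonzero elements are injective.
\item[(O5)] Let $n=\ell(x)$, and let $b_k$ be the number of $y\leq x$ of length $k$. Then $b_k\leq b_{n-k}$ for $k\leq n/2$, by Bj\"orner and Ekedahl \cite[Theorem A]{BE}. By the Carrell--Peterson Theorem \cite{Car}, equality holds for all $k$ if and only if $X_x$ is \emph{rationally smooth}, that is, $P_{y,x}=1$ for all $y\leq x$. In that case $M_x=H^*(X_x)$.
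\end{enumerate}
The Carrell--Peterson Theorem is usually stated for full flag varieties. It transfers to $X$ by taking the preimage of $X_x$, which fibres over $X_x$ with smooth projective fibres.

By (O2), the Verma modules are multiplicity free exactly when all the $X_x$ are rationally smooth. Bj\"orner and Ekedahl obtained their inequalities by embedding $H^*(X_x)$ in $M_x$ and applying the Hard Lefschetz Theorem. We use the same device in the opposite direction: an exact Borel subalgebra will produce a \emph{quotient} of $M_x$, and hence the reverse inequalities.

\begin{thm}\label{thm:O}
The algebra $A$ has an exact Borel subalgebra if and only if all Verma modules in the block are multiplicity free.
\end{thm}
\begin{proof}
By (O1) and (O3), Proposition \ref{prop:graded} applies.

Suppose that the Verma modules are multiplicity free. Then $e_yAe_x$ has graded dimension $\sum_{z\leq x,y}v^{\ell(x)+\ell(y)-2\ell(z)}$. So elements of degree one only join comparable vertices whose lengths differ by one. Hence $e_yA^+e_x$ vanishes unless $y\leq x$, and then it lies in the part of $e_yAe_x$ of degree $\ell(x)-\ell(y)$, which is one-dimensional. Thus $\dim A^+\leq\sum_y\dim\nabla_y$, and $A^+$ is an exact Borel subalgebra.

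Conversely, suppose that $A$ has an exact Borel subalgebra. Then $A^+$ is one, and $e_yA^+\to\Delta_y\op$ is a graded isomorphism. By the anti-automorphism in (O1), statements (O2) and (O4) also hold for the modules $\Delta_y\op$. So, for $y\leq x$, the part of $e_yA^+e_x$ of degree $\ell(x)-\ell(y)$ is one-dimensional. Let $\rho_{yx}$ span it. This is a degree-preserving $Z$-linear map $M_x\to M_y$.

\emph{Step 1: $\rho_{yx}(1)\neq0$.} Let $\omega$ be the longest element of $\Phi$. Then $X_\omega=X$ is smooth, $M_\omega=Z$, and $p_{y,\omega}=v^{\ell(\omega)-\ell(y)}$ for all $y$. The embedding $\Delta_x\op\hookrightarrow\Delta_y\op$ of (O4) is unique up to a scalar, and hence homogeneous. Comparing the components at $\omega$ shows that its degree is $\ell(x)-\ell(y)$. Up to a scalar, it therefore sends the class of $e_x$ to the class of $\rho_{yx}$, and the nonzero class of $\rho_{x\omega}$ to the class of $\rho_{yx}\rho_{x\omega}$. Hence $\rho_{yx}\rho_{x\omega}\colon Z\to M_y$ is nonzero, so it does not kill the generator $1$ of $Z$. As $\rho_{x\omega}(1)$ is a multiple of $1\in M_x$, the claim follows.

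Normalise the maps so that $\rho_{yx}(1)=1$. Since $A^+$ is a subalgebra, $\rho_{zy}\rho_{yx}$ is a multiple of $\rho_{zx}$. Evaluating at $1$ gives
\begin{equation}\label{eq:rho}
\rho_{zy}\rho_{yx}=\rho_{zx}\qquad\text{for }z\leq y\leq x.
\end{equation}

\emph{Step 2: gluing.} Suppose that some $X_x$ is not rationally smooth, and choose such an $x$ minimal in the Bruhat order. Let $\partial X_x=\bigcup_{y<x}X_y$. The homology of a union of Schubert varieties has as a basis the classes $[X_z]$ of the Schubert varieties that it contains. Consequently, $Z$ maps onto the cohomology of any such union, and
\[
H^*(\partial X_x)=\varprojlim_{y<x}H^*(X_y)
\]
with respect to the restriction maps. For $y<x$, the module $M_y=H^*(X_y)$ is thus generated by $1$ over $Z$. So $\rho_{zy}$ is the restriction map whenever $z\leq y<x$. By \eqref{eq:rho}, the maps $\rho_{yx}$ glue to a degree-preserving $Z$-linear map
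\[
\rho\colon M_x\longrightarrow H^*(\partial X_x).
\]
It sends $1$ to $1$, and hence it is surjective.

\emph{Step 3: Hard Lefschetz.} Let $\eta\in H^2(X)$ be an ample class, let $n=\ell(x)$, and let $1\leq k\leq n/2$. By the Hard Lefschetz Theorem for intersection cohomology \cite{BBD}, multiplication by $\eta^{n-2k}$ is a bijection from $IH^{2k}(X_x)$ to $IH^{2n-2k}(X_x)$. Since $\rho$ is surjective, so is
\[
\eta^{n-2k}\colon H^{2k}(\partial X_x)\longrightarrow H^{2n-2k}(\partial X_x).
\]
These spaces have dimensions $b_k$ and $b_{n-k}$, so $b_k\geq b_{n-k}$. Also $b_0=b_n=1$. By (O5), $b_k=b_{n-k}$ for all $k$, and $X_x$ is rationally smooth. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:O}
Let $\mathfrak g$ be a simple complex Lie algebra. If $\mathfrak g$ has rank at most two, then every Morita representative of the principal block of $\mathcal O$ has an exact Borel subalgebra. If $\mathfrak g$ has rank at least three, then the basic algebra of this block has none.
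\end{cor}
\begin{proof}
In rank at most two, every Bruhat interval $[e,x]$ has symmetric rank numbers, so all Schubert varieties are rationally smooth. In higher rank, there are distinct simple reflections $s,t,u$ such that $s$ and $u$ commute with each other and neither commutes with $t$. Below $x=tsut$ there are three elements of length one and four of length three, namely $tsu$, $sut$, $tst$ and $tut$. So $X_x$ is not rationally smooth. Now apply Theorem \ref{thm:O} and the observation at the start of this section.
\end{proof}

\end{document}
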